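\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cork}{\operatorname{cork}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
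\newcommand{\e}{\mathbf{e}}
\newcommand{\II}{\mathrm{II}_{1,1}}
\newcommand{\ev}{{\overline{0}}}
\newcommand{\od}{{\overline{1}}}
\newcommand{\half}{\frac{1}{2}}

\begin{document}

\title[Unitarity and strong graded locality in corank at most 25]{Unitarity and strong graded locality of vertex operator superalgebras with corank at most 25}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a nice vertex operator superalgebra (VOSA) whose even part has a weakly group-theoretical category of modules, for example a nice holomorphic VOSA. We prove that $V$ is unitary and strongly graded-local if its central charge exceeds the rank of the Lie algebra $V_1$ by at most 25. The central charge itself is arbitrary. This extends Gaudio's theorem on holomorphic VOSAs with central charge at most 24. The main step is a classification. Up to central charge 25, a nice vertex operator algebra with no currents and with a pointed anisotropic category of modules is either trivial or the moonshine module.
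\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Vertex operator superalgebras (VOSAs) and graded-local conformal nets are two descriptions of chiral conformal field theory. By \cite{CKLW18, CGH}, a VOSA generates a net if it is \textit{unitary} and \textit{strongly graded-local}. For vertex operator algebras (VOAs), the second condition is now known to follow from the first. This is proved in \cite{OAI} for strongly rational VOAs, together with their complete unitarity, and by Wang and Yang \cite{WY} in general; see also \cite{HT}. It remains to decide which algebraic hypotheses force unitarity. Every strongly rational holomorphic VOA is expected to be unitary, see \cite{CC}.

For holomorphic VOAs with central charge $c=24$ and $V_1\neq\{0\}$, unitarity was established in \cite{CGGH23} and \cite{Lam23}. Gaudio \cite{Gau} used the classification of H\"ohn and M\"oller \cite{HM} to treat nice holomorphic VOSAs with $c\leq24$. He proved their unitarity, leaving aside hypothetical fake copies of the shorter moonshine VOSA. He also proved their strong graded locality, with 59 further exceptions at $c=24$. Both restrictions can now be removed by combining his work with \cite{WY} and with the uniqueness of the moonshine VOA $V^\natural$, due to Dong, Jiang, Jing and Ren \cite{DJJR}. In the non-holomorphic case, unitarity can be read off from classifications, such as that of Gannon and Rayhaun \cite{GR} for $c=1$.

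We weaken both hypotheses of \cite{Gau}. The \textit{corank} of $V$ is $\cork(V):=c-\rk(V_1)$. The following statement combines Theorem \ref{theo:unitarity} and Theorem \ref{theo:locality}.

\begin{theo*}
Let $V$ be a nice VOSA such that $\Rep(V_\ev)$ is weakly group-theoretical and $\cork(V)\leq25$. Then $V$ is unitary and strongly graded-local.
\end{theo*}

The categorical hypothesis holds when $V$ is holomorphic. It also holds when all irreducible $V_\ev$-modules are simple currents, when $\Rep(V_\ev)$ is a twisted double of a finite group, and when its global dimension is an integer with at most two prime divisors. Among nice holomorphic VOSAs, the theorem covers all those with $c\leq25$, those with $c\leq26$ and $V_1\neq\{0\}$, and those with $c=32$ and $\rk(V_1)\geq7$. Corollary \ref{cor:affine} treats some categories which are not weakly group-theoretical.

As in \cite{Hoe, HM, Gau}, we study $V$ through the commutant of a Cartan subalgebra of $V_1$. Taking this commutant and a maximal simple current extension in turn, we arrive at a VOA $W$ with $c\leq25$ and $W_1=\{0\}$ whose discriminant form is anisotropic. Theorem \ref{theo:anisotropic} says that $W$ is $\C$ or $V^\natural$. For the proof, we realize the discriminant form by a lattice $M$ of signature $(2,26-c)$. If $M$ has Witt index two, then $W$ can be glued with a lattice VOA to a holomorphic VOA with central charge 24, in the manner of \cite{Hoe, Ray24}. All remaining cases but one are excluded by the Borcherds product \cite{Bor98} of the characters of $W$. This use of modular forms to force the existence of currents is close in spirit to \cite{MS23}.

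In the last case, $c=25$ and $M$ is isotropic, and we need more than the characters. We form Borcherds' Lie algebra of physical states \cite{Bor92} from $W$ and one timelike boson. Torus two-point functions of commuting physical states show that a Casimir-type operator is scalar on each root space. A Laplacian argument in the style of \cite{Kos61, GL76} then leaves at most two terms in the denominator of the Lie algebra, which contradicts its modularity.

We do not prove that all holomorphic VOSAs are unitary. The first cases not covered are $c=\frac{51}{2}$ and $c=26$ with $V_1=\{0\}$. We also point out that our proofs use the recent preprints \cite{OAI, WY, DJJR}. The statements taken from them are collected, with the other preliminaries, in Section \ref{sec:preliminaries}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Nice VOSAs and pointed VOAs}\label{subsec:nice}

Our conventions are those of \cite[Section 2]{Gau}. The even part $V_\ev$ of a VOSA has integer weights, the odd part $V_\od$ has weights in $\half+\Z$, and $\Omega$ is the vacuum. A VOSA is \textit{strongly rational} if it is rational, $C_2$-cofinite, self-contragredient and of CFT type. It is \textit{nice} if, in addition, all its irreducible untwisted and parity-twisted modules other than itself have positive weights. If $V$ is nice, then so is $V_\ev$, and all simple objects of the modular tensor category $\Rep(V_\ev)$ have positive dimension, see \cite[Section 2]{HM}. We write $\e(z):=e^{2\pi iz}$ and $q:=\e(\tau)$.

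Let $X$ be a nice VOA. A rigid commutative haploid algebra with trivial twist in $\Rep(X)$ defines a nice conformal extension of $X$. The modules of the extension form the ribbon category of local modules of the algebra. See \cite{HKL15, CKM24} and the account in \cite[Section 2.1]{Gau}. In particular, a Tannakian subcategory $\mathcal{E}\simeq\Rep(G)$ gives a nice extension $\widetilde{X}$ with $\widetilde{X}^G=X$, and $\Rep(\widetilde{X})$ is the de-equivariantization of the centralizer of $\mathcal{E}$. For maximal $\mathcal{E}$, this category is called the \textit{core} of $\Rep(X)$, see \cite{DGNO10}.

A fusion category is \textit{weakly group-theoretical} if it is Morita equivalent to a nilpotent one. We refer to \cite{ENO11} for the examples mentioned in the Introduction. If $V$ is nice and holomorphic, then $\Rep(V_\ev)$ is pointed or an Ising category \cite[Section 3]{HM}, so it is weakly group-theoretical.

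\begin{theo}[\cite{Nat18}]\label{theo:core}
The core of a weakly group-theoretical braided fusion category is either pointed or the Deligne product of a pointed category and an Ising category.
\end{theo}

For a nice VOA $X$, the Lie algebra $X_1$ is reductive and $\cork(X)\geq0$ by \cite{DM04}. Let $\h\subset X_1$ be a Cartan subalgebra. Its commutant $W$ in $X$ is called the \textit{Heisenberg commutant}. It has central charge $\cork(X)$ and satisfies $W_1=\{0\}$. By \cite[Theorem 1]{Mas14} and \cite[Section 4.3]{CKLR19}, $W$ is strongly rational, its commutant is a lattice VOA $V_K$, and
\begin{equation}\label{eq:decomposition}
X=\bigoplus_{\lambda\in B}W^{(\lambda)}\otimes V_{K+\lambda}
\end{equation}
for a subgroup $B\subseteq K'/K$ and simple currents $W^{(\lambda)}$. Since $V_K$ is regular, $\h$ acts semisimply on every $X$-module. Hence \textit{the corank does not increase under nice conformal extensions}.

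\begin{defin}
A nice VOA $W$ is \textit{pointed} if all its irreducible modules are simple currents. We write them as $W^a$, where $a$ runs over the fusion group $A$. Their weights modulo $\Z$ define a non-degenerate quadratic form $Q:A\to\Q/\Z$, and $(A,Q)$ is the \textit{discriminant form} of $W$. We call $W$ \textit{anisotropic} if $Q(a)\neq0$ for all $a\neq0$.
\end{defin}

For an isotropic subgroup $H\subseteq A$, the extension $\bigoplus_{a\in H}W^a$ is nice and pointed, with discriminant form $H^\perp/H$. It is anisotropic if $H$ is maximal.

We use Zhu's second vertex operator structure $Y[\cdot,\cdot]$, with weight spaces $W_{[k]}$, and the trace functions
\[
T_a(v,\tau):=\tr_{W^a}o(v)q^{L_0-c/24},\qquad\chi_a(\tau):=T_a(\Omega,\tau).
\]

\begin{theo}[{\cite{Zhu96}, \cite[Section 3]{EMS20}}]\label{theo:weil}
Let $W$ be a nice pointed VOA. Then $c$ is an integer congruent to the signature of $(A,Q)$ modulo $8$. For $v\in W_{[k]}$, the vector $(\eta^cT_a(v,\cdot))_{a\in A}$ is a modular form of weight $k+\frac c2$ for the Weil representation $\rho_A$ of $\mathrm{Mp}_2(\Z)$.
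\end{theo}

The next lemma adds the positivity of the weights to \cite[Proposition 4.5]{HM}.

\begin{lem}\label{lem:commutant}
The Heisenberg commutant $W$ of a nice pointed VOA $X$ is nice and pointed.
\end{lem}

\begin{proof}
Let $E$ be an irreducible $W$-module. Its monodromy with the $W^{(\lambda)}$ in \eqref{eq:decomposition} is a character of $B$. Since the form on $K'/K$ is non-degenerate, some $E\otimes V_{K+\mu}$ has trivial monodromy with $X$. The induced $X$-module is irreducible, because its summands over $W\otimes V_K$ are pairwise inequivalent. Induction preserves dimensions, so $E$ has dimension $1$. Hence $\Rep(W)$ is pointed and its twist is given by its quadratic form. We label its simple objects by $a\in A$ as above.

By \cite[Theorem 3.10]{DLN15}, the characters transform with the matrix $S_{ab}=S_{00}\,\e(-(a,b))$. Let $h$ be the least weight occurring in any $W^b$, and let $d_b$ be the dimension of the weight-$h$ subspace of $W^b$. Letting $y\to\infty$ in
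\[
0<\chi_a(i/y)=\sum_bS_{ab}\chi_b(iy)
\]
gives $\sum_bS_{ab}d_b\geq0$ for all $a$. These numbers are not all zero, as $S$ is invertible, and their sum is $|A|S_{00}d_0$. Thus $d_0\neq0$, and so $h=0$.

Suppose that $W^b$ contains a vector $u\neq0$ of weight zero, where $b$ has order $n>1$. Then $b$ is isotropic, and $Z:=\bigoplus_{a\in\langle b\rangle}W^a$ is a simple VOA with non-negative weights. By \cite{DM04b}, $Z_0$ is a local commutative algebra under the $(-1)$-product. The duality between $W^b$ and $W^{-b}$ shows that $u$ is invertible in $Z_0$, so $u^n$ is a non-zero multiple of $\Omega$. Therefore $\C[u]\cong\C^n$ has non-trivial idempotents, a contradiction.
\end{proof}

\subsection{Unitary VOSAs and holomorphic VOAs}

A VOSA is \textit{unitary} if it has an antilinear involutive automorphism $\theta$ such that $(a|b):=(\theta a,b)$ is a scalar product, where $(\cdot,\cdot)$ is the normalized invariant bilinear form. It is \textit{strongly graded-local} if, moreover, its fields satisfy polynomial energy bounds and the von Neumann algebras generated by the smeared fields form a graded-local net $\A_V$. A unitary strongly rational VOA is \textit{completely unitary} if all its modules are unitarizable and Gui's Hermitian forms on their fusion products are positive-definite.

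\begin{theo}\label{theo:known}
Let $X$ be a simple unitary VOA.
\begin{itemize}
\item[(i)] \textup{\cite[Theorem 1.1]{WY}} $X$ is strongly local.
\item[(ii)] \textup{\cite{OAI}} If $X$ is strongly rational, then it is completely unitary. Moreover, $\A_X$ is completely rational, and its finite index sectors form a braided category equivalent to $\Rep(X)$.
\item[(iii)] \textup{\cite[Theorem 4.7 and Corollary 4.18]{CGGH23}} If $X$ is completely unitary, then every simple CFT type VOSA extension of $X$ is unitary.
\item[(iv)] \textup{\cite[Proposition A.5]{CGGH23}} If $X$ is strongly rational, then every finite group $G$ of automorphisms preserves some unitary structure on $X$. In particular, $X^G$ is unitary.
\end{itemize}
\end{theo}

We also use that tensor products of unitary VOSAs and commutants of unitary subalgebras are unitary, see \cite{CGH}, as are lattice VOAs \cite{DL14}.

\begin{theo}\label{theo:c24}
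Let $X$ be a strongly rational holomorphic VOA with $c=24$.
\begin{itemize}
\item[(i)] \textup{\cite[Theorem 1.1]{DJJR}} If $X_1=\{0\}$, then $X\cong V^\natural$.
\item[(ii)] \textup{\cite{Hoe, Lam20}, \cite[Section 5]{HM}} If $X_1\neq\{0\}$, then the Heisenberg commutant of $X$ is isomorphic to $V_{\Lambda_\mu}^{\langle\hat\mu\rangle}$. Here $\mu$ is an isometry of the Leech lattice, $\Lambda_\mu$ is its coinvariant lattice and $\hat\mu$ is a lift of $\mu$.
\end{itemize}
\end{theo}

\subsection{Borcherds products and graded Lie algebras}

For an even lattice $M$ we put $Q(\lambda):=\half(\lambda,\lambda)$. We write $\II$ for the even unimodular lattice of signature $(1,1)$, and $\langle2m\rangle$ for the lattice generated by one vector of norm $2m$.

\begin{theo}[{\cite[Theorem 13.3]{Bor98}, \cite{Bor00}}]\label{theo:borcherds}
Let $M$ be an even lattice of signature $(2,n)$, $n\geq1$, with discriminant form $A$. Let $F_a=\sum_kf_a(k)q^k$, $a\in A$, be the components of a weakly holomorphic modular form of weight $1-\frac n2$ for $\rho_A$. Suppose that all $f_a(k)$ are integers and that $f_a(k)\geq0$ for $k<0$. Then there is a non-zero holomorphic function $\Psi$ on the Hermitian domain of $M$ with the following properties.
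\begin{itemize}
\item[(i)] It transforms with weight $\half f_0(0)$ and a multiplier of finite order under a finite index subgroup of $\mathrm{O}(M)$. If $f_0(-1)>0$, then it vanishes on $\lambda^\perp$ for every $\lambda\in M$ with $Q(\lambda)=-1$.
\item[(ii)] Suppose that $n\geq2$, that $M=\II\oplus K$ has Witt index one and that $f_0(0)=n-2$. Then $\Psi$ has singular weight, and its Fourier expansion is supported on the vectors $\lambda\in K\otimes\Q$ with $Q(\lambda)=0$.
\item[(iii)] Suppose that $M=\II\oplus\langle2m\rangle$, so that $A=\Z/2m\Z$. As a function on the upper half-plane, $\Psi$ has weight $f_0(0)$ for $\Gamma_0(m)$. There are $C\neq0$ and $\rho\in\Q$ such that, for large $\im\sigma$,
\[
\Psi(\sigma)=C\,\e(\rho\sigma)\prod_{r\geq1}\bigl(1-\e(r\sigma)\bigr)^{f_r(r^2/4m)}.
\]
\end{itemize}
\end{theo}

\begin{rem}
The singular weight property is often proved assuming Witt index two, so we recall the reason for (ii). On the tube domain, the holomorphic Laplacian $\Box$ maps forms of weight $\frac n2-1$ equivariantly to forms of weight $\frac n2+1$. By the Koecher principle, $g:=\Box\Psi$ decays exponentially at every cusp. The formal adjoint of $\Box$ for the Petersson product sends $g$ to a multiple of $g\cdot\Box_YQ(Y)^{1-n/2}$, where $Y$ is the imaginary part of the variable. This expression is zero. Integration by parts then gives $\|g\|^2=0$.
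\end{rem}

The following lemma rests on a version of Kostant's Laplacian \cite{Kos61, GL76}.

\begin{lem}\label{lem:lie}
Let $\g=\bigoplus_{r\in\Z}\g_r$ be a graded complex Lie algebra with finite-dimensional components and a non-degenerate invariant symmetric bilinear form. Suppose that $\g_0=\C h$, where $(h,h)=1$ and $[h,x]=rx$ for $x\in\g_r$. Let $(e_{s,i})_i$ and $(f_{s,i})_i$ be dual bases of $\g_s$ and $\g_{-s}$, and put
\[
\Delta x:=\sum_{0<s<r}\sum_i[e_{s,i},[f_{s,i},x]]\qquad(x\in\g_r,\ r>0).
\]
If $\Delta$ is a scalar on each $\g_r$ with $r>0$, then there are integers $d\geq0$ and $k\geq1$ such that
\[
\prod_{r\geq1}(1-t^r)^{\dim\g_r}=1-dt^k.
\]
\end{lem}

\begin{proof}
Put $\n:=\bigoplus_{r>0}\g_r$. Let $\partial$ be the Chevalley--Eilenberg boundary on $\bigwedge\n$, normalized by $\partial(x\wedge\omega)=x\cdot\omega-x\wedge\partial\omega$, where the dot is the adjoint action. Let $\delta$ be the odd derivation of $\bigwedge\n$ with
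\[
\delta x:=\sum_{0<s<r}\sum_ie_{s,i}\wedge[f_{s,i},x]\qquad(x\in\g_r).
\]
Then $\partial\delta x=\Delta x$.

Put $C_s:=\sum_ie_{s,i}\otimes f_{s,i}$ for $s\in\Z$, and consider the formal sum $R:=\half C_0+\sum_{s>0}C_s$. For $x\in\g_r$ with $r>0$, invariance of the form gives $(\ad x\otimes1)C_{s-r}=-(1\otimes\ad x)C_s$. It also gives $[x,y]=r(x,y)h$ for $y\in\g_{-r}$. Hence $-x\cdot R$ is a finite sum, and its image in $\bigwedge^2\g$ is $\delta x+r\,h\wedge x$. The map $x\mapsto-x\cdot R$ is a $1$-cocycle. Writing this out, we find
\begin{equation}\label{eq:cocycle}
\delta[x,y]-x\cdot\delta y+y\cdot\delta x=-2rs\,x\wedge y\qquad(x\in\g_r,\ y\in\g_s,\ r,s>0).
\end{equation}

Let $\mathcal{L}:=\partial\delta+\delta\partial$. The left side of \eqref{eq:cocycle} equals $\mathcal{L}(x\wedge y)-\mathcal{L}x\wedge y-x\wedge\mathcal{L}y$. Let $\lambda_r$ be the scalar $r^2+\Delta|_{\g_r}$. Let $N$ and $D$ be the even derivations of $\bigwedge\n$ which act on $\g_r$ as $r$ and $\lambda_r$ respectively. Both $\mathcal{L}$ and $D-N^2$ are differential operators of order at most two, and they agree on $\bigwedge^{\leq2}\n$. Therefore
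\[
\mathcal{L}=D-N^2.
\]
In particular $D$ commutes with $\partial$, so it is a derivation of the Lie algebra $\n$.

If $\Delta$ vanishes on $\g_r\neq\{0\}$, then $\lambda_r=r^2$. Otherwise $\g_r\subseteq[\n,\n]$, so $\lambda_r=\lambda_s+\lambda_{r-s}$ for some $s$ with $0<s<r$ and $[\g_s,\g_{r-s}]\neq\{0\}$. By induction, $\lambda_r$ is real and at most $r^2$. It follows that $\mathcal{L}$ has only negative eigenvalues on $\bigwedge^j\n$ for $j\geq2$. As $\mathcal{L}$ acts as zero on homology, $H_j(\n)=0$ for $j\geq2$. Thus $\n$ is a free Lie algebra on homogeneous generators. A generator of degree $r$ lies outside $[\n,\n]$, so its $D$-eigenvalue is $r^2$.

Let $x$ and $y$ be distinct generators, of degrees $r$ and $s$. The elements $(\ad x)^{s+1}y$ and $(\ad y)^{r+1}x$ are non-zero and have the same degree. Hence their $D$-eigenvalues $(s+1)r^2+s^2$ and $(r+1)s^2+r^2$ coincide, which forces $r=s$. So all generators have the same degree $k$. Taking the Euler characteristic of $\bigwedge\n$ gives the formula, with $d$ the number of generators.
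\end{proof}

\section{Main results}

\subsection{Pointed VOAs without currents}

We begin with the case which requires the Lie algebra of physical states.

\begin{prop}\label{prop:c25}
Let $m\geq1$. There is no nice pointed VOA $W$ with $c=25$ and $W_1=\{0\}$ whose discriminant form is that of $\langle2m\rangle$.
\end{prop}

\begin{proof}
Suppose that such a $W$ exists, and let $(A,Q)$ be its discriminant form.

\smallskip
\textit{Step 1: a vertex algebra with central charge $26$.}
By \cite[Corollary 1.10.2]{Nik80}, there is a positive-definite even lattice $K$ of rank $7$ with discriminant form $(A,-Q)$. Then $X:=\bigoplus_aW^a\otimes V_{K+a}$ is a nice holomorphic VOA. By \cite[Corollary 1.13.3]{Nik80}, we have $K\oplus\II\cong E_8\oplus\Z\alpha$ with $(\alpha,\alpha)=-2m$.

Let $\V$ be the commutant, in $X\otimes V_{\II}$, of the Heisenberg algebra of the summand $E_8$. It is a conformal vertex algebra with central charge $26$, and it inherits a non-degenerate invariant symmetric bilinear form. After an identification of $A$ with $\Z/2m\Z$ such that $Q(\ell)=\ell^2/4m$, we have
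\[
\V=\bigoplus_{\ell\in\Z}\V(\ell),\qquad\V(\ell)=W^\ell\otimes\pi_\ell.
\]
Here $\pi_\ell$ is the rank one Fock module generated by a vector $e^\ell$ of momentum $\ell\alpha/2m$ and weight $-\ell^2/4m$. The space $\V(0)$ has no negative weights, and its weight-$0$ subspace is $\C\Omega$. Since $W_1=\{0\}$, its weight-$1$ subspace is spanned by $h:=-\alpha_{-1}\Omega$. The zero mode of $h$ acts as $\ell$ on $\V(\ell)$.

Let $P(\ell)$ be the space of primary vectors of weight $1$ in $\V(\ell)$. Let $\g_\ell$ be its quotient by the vectors orthogonal to $P(-\ell)$. Zero modes of such primary vectors commute with the Virasoro algebra. As in \cite{Bor92}, $\g:=\bigoplus_\ell\g_\ell$ is a Lie algebra under $[x,y]:=x_0y$, with a non-degenerate invariant symmetric form. We have $\g_0=\C h$, and we rescale the form so that $(h,h)=1$.

\smallskip
\textit{Step 2: the no-ghost theorem.}
Let $\ell\neq0$. Let $P_0(\ell)\subseteq P(\ell)$ consist of the vectors $\psi\otimes e^\ell$ with $\psi\in W^\ell$ primary of weight $1+\ell^2/4m$. Write $\eta\chi_\ell=\sum_kf_\ell(k)q^k$. We claim that
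\begin{equation}\label{eq:noghost}
P_0(\ell)\cong\g_\ell,\qquad\dim\g_\ell=f_\ell(\ell^2/4m).
\end{equation}
We also claim that for $x\in P(r)$ and $y\in P(-r)$,
\begin{equation}\label{eq:lefschetz}
\tr_{\g_\ell}(\ad x\ad y)=\text{constant term of }\ \eta^2\tr_{\V(\ell)}x_0y_0\,q^{L_0-26/24}.
\end{equation}

By the Kac determinant formula, Verma modules with central charge $25$ and positive weight are irreducible. Hence $W^\ell$ is a direct sum of such modules, together with one copy of the irreducible vacuum module if $W^\ell=W$. Consequently $\dim P_0(\ell)=f_\ell(\ell^2/4m)$, and $P_0(\ell)$ is paired perfectly with $P_0(-\ell)$. Likewise $\pi_\ell$ is an irreducible Verma module, since it has central charge $1$ and negative lowest weight. So $\V(\ell)$ is free over the negative part of the Virasoro algebra, and it carries a non-degenerate Virasoro-invariant Hermitian form.

Consider the relative BRST complex of $\V(\ell)$. It is the weight-$0$ subspace of $\V(\ell)\otimes\bigwedge(b_{-j},c_{-j}:j\geq1)$, where the ghost ground state has weight $-1$, and it is finite-dimensional. By the vanishing theorem of \cite[Section 1]{FGZ86}, its cohomology $H(\ell)$ is concentrated in degree zero. The Euler characteristic then gives $\dim H(\ell)=f_\ell(\ell^2/4m)$.

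Tensoring with the ghost ground state defines a map $P(\ell)\to H(\ell)$, which preserves the pairings between $\ell$ and $-\ell$. It is therefore injective on $P_0(\ell)$. By dimension, it maps $P_0(\ell)$ onto $H(\ell)$. Its kernel thus consists exactly of the vectors orthogonal to $P(-\ell)$, so $P_0(\ell)\cong H(\ell)\cong\g_\ell$. This proves \eqref{eq:noghost}. Equation \eqref{eq:lefschetz} is the Hopf trace formula for the chain map $x_0y_0$.

\smallskip
\textit{Step 3: a modular form of weight $2$.}
Fix $r>0$, and take $x\in P_0(r)$ and $y\in P_0(-r)$ with $(x,y)=0$. The products $x_{(0)}y\in\C h$ and $x_{(1)}y\in\C\Omega$ are proportional to $(x,y)$, and the higher products vanish by weight. So all modes of $x$ commute with all modes of $y$. With $\zeta:=\e(z)$, put
\[
G_\ell(z,\tau):=\sum_{j\in\Z}\zeta^j\tr_{\V(\ell)}x_{-j}y_j\,q^{L_0-26/24},
\]
and let $B_\ell(\tau)$ be the coefficient of $\zeta^0$. Commuting the two modes and using the cyclicity of the trace, we obtain
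\begin{equation}\label{eq:shift}
G_\ell(z+\tau,\tau)=G_{\ell+r}(z,\tau),\qquad B_\ell=B_{\ell+r}.
\end{equation}
The series $G_\ell$ is the product of a genus one two-point function of intertwining operators of $W$ and one of the Heisenberg algebra. By \cite{Hua05}, it converges for $-\im\tau<\im z<0$. It is a Laurent series in $\zeta$, so by \eqref{eq:shift} it converges for all $z$. We claim that
\[
J(\tau):=\eta(\tau)^2\sum_{\ell\bmod r}B_\ell(\tau)
\]
has weight $2$ for $\mathrm{SL}_2(\Z)$.

By associativity, $G_\ell$ is the trace of $o(Y[x,2\pi iz]y)\,q^{L_0-26/24}$ on $\V(\ell)$. Put $p:=r\alpha/2m$. The vectors $x$ and $y$ are Heisenberg highest weight vectors of momenta $\pm p$. Hence there are $v_k\in W_{[k]}$ such that
\[
Y[x,w]y=\Bigl(\sum_{k\geq0}v_kw^{k-2}\Bigr)\otimes\varepsilon(w),\qquad\varepsilon(w):=\exp\Bigl(\sum_{j\geq1}\frac{p[-j]}{j}w^j\Bigr)\Omega.
\]
Let $\vartheta(z,\tau)$ be the odd Jacobi theta function, and put $E(z,\tau):=\vartheta(z,\tau)/(z\vartheta'(0,\tau))$. The Heisenberg trace is, see \cite{MT03},
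\[
\tr_{\pi_\ell}o(\varepsilon(2\pi iz))\,q^{L_0-1/24}=\eta^{-1}q^{-\ell^2/4m}\zeta^{-r\ell/2m}E(z,\tau)^{r^2/2m}.
\]
Thus the entire function $\Phi_\ell:=\eta^2q^{\ell^2/4m}\zeta^{r\ell/2m}G_\ell$ of $z$ is given near $z=0$ by
\begin{equation}\label{eq:phi}
\Phi_\ell(z,\tau)=E(z,\tau)^{r^2/2m}\sum_{k\geq0}(2\pi iz)^{k-2}\,\eta(\tau)T_\ell(v_k,\tau).
\end{equation}
In particular, $\Phi_\ell$ depends only on the class of $\ell$ in $A$.

Let $\gamma\in\mathrm{Mp}_2(\Z)$ have bottom row $(\gamma_3,\gamma_4)$. Put $\xi:=\gamma_3\tau+\gamma_4$ and $\kappa:=r^2/4m$. By Theorem \ref{theo:weil} and division by $\eta^{24}$, the vector $(\eta T_a(v_k,\cdot))_a$ has weight $k+\half$ for $\rho_A$. Moreover $E(z/\xi,\gamma\tau)=\e(\gamma_3z^2/2\xi)E(z,\tau)$. By \eqref{eq:phi} and analytic continuation, the vector $\Phi=(\Phi_a)_{a\in A}$ satisfies
\[
\Phi(z/\xi,\gamma\tau)=\xi^{5/2}\,\e(\kappa\gamma_3z^2/\xi)\,\rho_A(\gamma)\Phi(z,\tau).
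\]
The theta functions $\Theta_a:=\sum_{\ell\equiv a\,(2m)}q^{\ell^2/4m}\zeta^{r\ell/2m}$ obey the same law with $\xi^{1/2}$ in place of $\xi^{5/2}$. Put $v:=\im\tau$. Since $\rho_A$ is unitary, the function
\[
I(z,\tau):=\sqrt v\,e^{-4\pi\kappa(\im z)^2/v}\sum_{a\in A}\Phi_a(z,\tau)\overline{\Theta_a(z,\tau)}
\]
satisfies $I(z/\xi,\gamma\tau)=\xi^2I(z,\tau)$. For real $u$ and $s$, the definitions give
\[
I(u+s\tau,\tau)=\eta^2\sqrt v\sum_{\ell\in\Z}G_\ell(u+s\tau,\tau)\,e^{-\pi v(\ell+rs)^2/m},
\]
with locally uniform absolute convergence. By \eqref{eq:shift}, $I$ is a function on the torus $\C/(\Z+\Z\tau)$. Its mean value over this torus therefore has weight $2$. Using $B_\ell=B_{\ell+r}$, we compute the mean value as
\[
\eta^2\sqrt v\sum_{\ell\in\Z}B_\ell\int_0^1e^{-\pi v(\ell+rs)^2/m}\,ds=J\,\sqrt v\int_\R e^{-\pi vr^2s^2/m}\,ds=\frac{\sqrt m}{r}\,J.
\]
This proves the claim.

\smallskip
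\textit{Step 4: conclusion.}
The function $J$ is a weakly holomorphic modular form of weight $2$ for $\mathrm{SL}_2(\Z)$, so its constant term is zero. We compute this term with the representatives $\ell=0,-1,\dots,1-r$. The summand $\ell=0$ contributes nothing, because $x_0y_0$ annihilates $\Omega$ and $h$. By \eqref{eq:lefschetz} and invariance of the form,
\[
0=\sum_{0<s<r}\tr_{\g_{-s}}(\ad y\ad x)=\sum_{0<s<r}\sum_i(e_{s,i},[y,[x,f_{s,i}]])=(y,\Delta x),
\]
in the notation of Lemma \ref{lem:lie}. By \eqref{eq:noghost}, this holds for all orthogonal pairs $x\in\g_r$, $y\in\g_{-r}$. So every non-zero vector of $\g_r$ is an eigenvector of $\Delta$, that is, $\Delta$ is a scalar on $\g_r$.

Now apply Theorem \ref{theo:borcherds} to $M=\II\oplus\langle2m\rangle$ and $F_a=\eta\chi_a$. The coefficients $f_a(k)$ with $k<0$ are dimensions of weight spaces of $W^a$, so they are non-negative. Since $W_1=\{0\}$, we have $f_0(0)=-1$. By \eqref{eq:noghost} and Lemma \ref{lem:lie},
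\[
\Psi(\sigma)=C\,\e(\rho\sigma)\bigl(1-d\,\e(k\sigma)\bigr).
\]
This is an entire function of $\sigma$, bounded on $\R$. On the other hand, $\Psi(\sigma/(m\sigma+1))$ is a non-zero constant multiple of $(m\sigma+1)^{-1}\Psi(\sigma)$. Letting $\sigma\to-1/m$ in $\C$, we see that $\Psi$ has at most a pole at infinity. Hence $\Psi$ is a polynomial, and so it is a non-zero constant. This contradicts the transformation law.
\end{proof}

\begin{theo}\label{theo:anisotropic}
Let $W$ be a nice pointed anisotropic VOA with $W_1=\{0\}$ and central charge $c\leq25$. Then $W\cong\C$ or $W\cong V^\natural$.
\end{theo}

\begin{proof}
Put $n:=26-c\geq1$. By Theorem \ref{theo:weil}, the signature of $(A,Q)$ is $2-n$ modulo $8$. By \cite[Corollary 1.10.2]{Nik80}, for large $j$ there is an even lattice of signature $(2+j,n+j)$ with discriminant form $(A,Q)$.

Let $\lambda$ be a primitive isotropic vector in any even lattice $L$ with this discriminant form, and let $(\lambda,L)=d\Z$. Then $\lambda/d$ defines an isotropic element of order $d$ in $A$, so $d=1$. Hence $\lambda$ lies in an orthogonal summand $\II$ of $L$. Indefinite lattices of rank at least $5$ are isotropic, so we can remove $j$ such summands. We obtain an even lattice $M$ of signature $(2,n)$ with discriminant form $(A,Q)$. If $w$ is its Witt index, then $M$ splits off $w$ copies of $\II$.

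\smallskip
\textit{The case $w=2$.}
Here $M=\II\oplus\II\oplus K(-1)$, where $K$ is positive-definite of rank $24-c$ with discriminant form $(A,-Q)$. So $X:=\bigoplus_aW^a\otimes V_{K+a}$ is a nice holomorphic VOA with central charge $24$. Since $W_1=\{0\}$, the toral subalgebra $K\otimes\C$ is its own centralizer in $X_1$. Thus it is a Cartan subalgebra, and $W$ is the Heisenberg commutant of $X$.

By Theorem \ref{theo:c24}, either $W=X\cong V^\natural$ or $W\cong V_{\Lambda_\mu}^{\langle\hat\mu\rangle}$. In the second case $V_{\Lambda_\mu}$ is a CFT type extension of $W$. By anisotropy it equals $W$. Then $W_1=\{0\}$ gives $\Lambda_\mu=\{0\}$, so $W\cong\C$.

\smallskip
To exclude $w<2$, put $F_a:=\eta^{c-24}\chi_a$. By Theorem \ref{theo:weil}, this form has weight $\frac c2-12=1-\frac n2$ for $\rho_A$. Its coefficients are integers. For $k<0$, the coefficient $f_a(k)$ is the dimension of the subspace of weight $k+1$ in $W^a$. Moreover,
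\[
F_0=q^{-1}+(24-c)+O(q),
\]
so $f_0(-1)=1$ and $f_0(0)=n-2$. Let $\Psi$ be the holomorphic Borcherds product of $F$. It has weight $\frac n2-1$.

\smallskip
\textit{The case $w=1$.}
Here $M=\II\oplus K$ with $K\otimes\Q$ anisotropic. If $n=1$, then $K=\langle2m\rangle$ for some $m\geq1$, contrary to Proposition \ref{prop:c25}. If $n\geq2$, then $\Psi$ is a non-zero constant on the tube domain, by (ii) of Theorem \ref{theo:borcherds}. But $\II$ contains a vector with $Q(\lambda)=-1$, so $\Psi$ has zeros, a contradiction.

\smallskip
\textit{The case $w=0$.}
Here $n\leq2$, and the arithmetic quotients of the Hermitian domain are compact. If $n=1$, then a power of $\Psi$ is a non-zero holomorphic form of negative weight for a cocompact Fuchsian group, which is impossible.

If $n=2$, then $\Psi$ has weight zero, so it is constant by the maximum principle. To reach a contradiction, it suffices to choose $M$ so that it contains a vector $\lambda$ with $Q(\lambda)=-1$. The indefinite quaternary space $M\otimes\Q$ contains such a vector, and $\Z\lambda$ lies in a maximal even lattice $M_1$ of this space. The lattice $M$ is also maximal, since $A$ is anisotropic. All maximal even lattices in a rational quadratic space belong to one genus \cite[91:2]{OM63}. So $M_1$ has discriminant form $(A,Q)$, and we may use it in place of $M$.
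\end{proof}

\subsection{Unitarity}

\begin{prop}\label{prop:pointed}
Every nice pointed VOA $X$ with $\cork(X)\leq25$ is unitary.
\end{prop}

\begin{proof}
We argue by induction on the non-negative integer $\cork(X)$. By Lemma \ref{lem:commutant}, the Heisenberg commutant $W$ of $X$ is nice and pointed, with central charge $\cork(X)$. Let $\widetilde W$ be its extension by a maximal isotropic subgroup $H$ of its discriminant form. If $\widetilde W_1=\{0\}$, then $\widetilde W$ is $\C$ or $V^\natural$ by Theorem \ref{theo:anisotropic}, and both are unitary \cite{DL14}. If $\widetilde W_1\neq\{0\}$, then $\cork(\widetilde W)<\cork(X)$, and $\widetilde W$ is unitary by induction.

The VOA $W$ is the fixed-point subalgebra of $\widetilde W$ under the dual group of $H$. So it is unitary by (iv) of Theorem \ref{theo:known}. Hence the conformal subalgebra $W\otimes V_K$ in \eqref{eq:decomposition} is unitary and strongly rational. By (ii) and (iii) of Theorem \ref{theo:known}, $X$ is unitary.
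\end{proof}

\begin{theo}\label{theo:unitarity}
Let $V$ be a nice VOSA such that $\Rep(V_\ev)$ is weakly group-theoretical and $\cork(V)\leq25$. Then $V$ is unitary and $V_\ev$ is completely unitary.
\end{theo}

\begin{proof}
A maximal Tannakian subcategory of $\Rep(V_\ev)$ gives a nice VOA $X$ and a finite group $G$ with $X^G=V_\ev$. We have $\cork(X)\leq25$, and $\Rep(X)$ is the core of $\Rep(V_\ev)$. By (ii)--(iv) of Theorem \ref{theo:known}, it suffices to prove that $X$ is unitary. If $X$ is pointed, this is Proposition \ref{prop:pointed}.

Otherwise, by Theorem \ref{theo:core}, $\Rep(X)$ is the product of a pointed category and an Ising category. Put $Z:=X\otimes L(\half,0)$. Each of the two Ising factors of $\Rep(Z)$ has an invertible object of order two and twist $-1$. Their product generates a Tannakian subcategory, and so defines a nice extension $\widetilde Z$ with $\widetilde Z^{\Z_2}=Z$. The product of the two objects of dimension $\sqrt2$ splits into two invertible $\widetilde Z$-modules, so $\widetilde Z$ is pointed. Its corank is an integer and is at most $25+\half$. By Proposition \ref{prop:pointed}, $\widetilde Z$ is unitary. Hence $Z$ is unitary as well.

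Let $\theta$ be the antilinear involution of $Z$, and let $e$ be the conformal vector of $L(\half,0)$. Then $Z_2=X_2\oplus\C e$ and $(e,e)=\frac14$. Write $\theta e=a+\lambda e$ with $a\in X_2$. The relation $(\theta e)_{(1)}\theta e=2\theta e$ gives $\lambda^2=\lambda$. Since $0<(e|e)=\lambda/4$, we get $\lambda=1$. Now $(e|e)$, $(\theta e|\theta e)$ and $(\theta e|e)$ all equal $\frac14$, so $\theta e=e$. Thus $L(\half,0)$ is a unitary subalgebra of $Z$, and its commutant $X$ is unitary.
\end{proof}

\begin{cor}\label{cor:affine}
Let $U$ be a tensor product of simple affine VOAs at positive integer levels. Let $W$ be a nice VOA such that $\Rep(W)$ is braided equivalent to $\mathcal{D}\boxtimes\Rep(U)^{\mathrm{rev}}$, with $\mathcal{D}$ weakly group-theoretical. If $\cork(W)+\cork(U)\leq25$, then $W$ is unitary.
\end{cor}

\begin{proof}
The canonical Lagrangian algebra of $\Rep(U)^{\mathrm{rev}}\boxtimes\Rep(U)$, see \cite{DMNO13}, gives a nice extension $X$ of $W\otimes U$ with $\Rep(X)\simeq\mathcal{D}$. In $X$, the commutant of $U$ is $W$. By Theorem \ref{theo:unitarity}, $X$ is unitary. Its involution $\theta$ defines a compact real form of $X_1$. A compact form of the semisimple Lie algebra $U_1$ can be conjugated into it by an inner automorphism of $X$. After this conjugation $U$ is a unitary subalgebra, so its commutant is unitary.
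\end{proof}

For example, the two unitary Fibonacci categories come from $G_2$ and $F_4$ at level one, which have coranks $\frac45$ and $\frac65$.

\subsection{Strong graded locality}

We deduce the graded statement from the theorem of Wang and Yang by adding free fermions. We use two facts from \cite[Section 6]{CGH}, cf.\ \cite[Theorem 8.1]{CKLW18}. First, unitary subalgebras of a simple strongly graded-local VOSA are strongly graded-local. Second, a simple energy-bounded unitary VOSA is strongly graded-local if the smeared fields of some generating set of quasi-primary vectors generate a graded-local family of von Neumann algebras.

\begin{theo}\label{theo:locality}
Let $V$ be as in Theorem \ref{theo:unitarity}. Then $V$ is strongly graded-local, and the Bose subnet of $\A_V$ is completely rational. If $V$ is holomorphic, then so is $\A_V$.
\end{theo}

\begin{proof}
Let $F$ be the real free fermion VOSA, with generator $\varphi$. Put $T:=V\hat\otimes F$ and $U:=(T\hat\otimes F)_\ev$. Then $U$ is a simple unitary VOA, so it is strongly local by (i) of Theorem \ref{theo:known}. The subspace $(T_\ev\otimes\Omega)\oplus(T_\od\otimes\varphi)$ of $U$ reduces $L_0$ and all modes of vectors in $T_\ev$. As a unitary $T_\ev$-module it is $T$, and the two energy gradings differ by at most $\half$. Hence the even fields of $T$ satisfy polynomial energy bounds on all of $T$. Moreover, when smeared in disjoint intervals, they generate commuting von Neumann algebras on the completion of $T$.

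For an odd vector $a\in T$ and any $b\in T$, we have
\[
\|a_jb\|^2\leq\bigl(b\,\big|\,(a_j^*a_j+a_ja_j^*)b\bigr).
\]
By the commutator formula, the anticommutator is a finite sum of zero modes of even vectors, with coefficients polynomial in $j$. So $T$ is energy-bounded.

The smeared fields of $\Omega\otimes\varphi\in T$ are bounded and graded-local among themselves, and they preserve the smooth vectors for $L_0$. On this common core, they and their adjoints commute with the even fields smeared in a disjoint interval. Being bounded, they commute with these fields strongly. The vector $\Omega\otimes\varphi$ and the even quasi-primary vectors generate $T$. Therefore $T$ is strongly graded-local, and so is its unitary subalgebra $V$.

The Bose subnet of $\A_V$ is $\A_{V_\ev}$. By (ii) of Theorem \ref{theo:known}, it is completely rational and its sectors form the category $\Rep(V_\ev)$. This also proves the last assertion when $V_\od=\{0\}$.

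If $V$ is holomorphic and $V_\od\neq\{0\}$, we argue as in \cite[Section 3.2]{Gau}. The category $\Rep(V_\ev)$ is modular of global dimension $4$. So the only irreducible sectors which have trivial monodromy with the Fermi sector are the vacuum and the Fermi sector itself. By \cite[Proposition 22 and Corollary 25]{CKL08}, every irreducible Neveu--Schwarz representation of $\A_V$ restricts to the sum of these two sectors. By \cite[Proposition 2.5]{CHKLX15}, it is then the vacuum representation.
\end{proof}

\begin{rem}
The bound $25$ enters only through Theorem \ref{theo:anisotropic}, and it is the limit of our method. At central charge $26$ the lattice $M$ would be definite, and no timelike direction is left for the Lie algebra of physical states. We do not expect Theorem \ref{theo:unitarity} to fail beyond this bound. The proofs of Proposition \ref{prop:pointed} and Theorem \ref{theo:unitarity} show that the bound can be dropped if and only if every nice pointed anisotropic VOA $W$ with $W_1=\{0\}$ is unitary.
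\end{rem}

\end{document}
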